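\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}

\title{A first-jump proof of non-expansion for the renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournier and Perthame proved that the transport distance with cost $\min(a,|x-y|)$ does not increase along the renewal equation. They did so by solving a coupling equation in doubled variables. We give an elementary proof, under the same assumptions, which needs no such equation: the solution is written explicitly, and the distance is estimated from the law of the first jump alone. The same computation, iterated, covers their five other linear models.
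\end{abstract}

\section*{Introduction}

A structured equation describes a population whose members carry a state, such as an age or a size, which evolves continuously between random jumps, see \cite{MD,P}. The basic example is the renewal equation. There the state $x$ moves with velocity $g(x)$ and, at rate $d(x)$, is replaced by a fresh one with law $b$. When $d$ is not constant, two individuals with close states may jump at different times and end up far apart. Fournier and Perthame \cite{FP} showed that a suitably truncated transport distance is nevertheless non-expanding. Our purpose is to give a simpler proof of their theorem, including the existence of solutions.

Given a state space $\cJ$ with a bounded distance $\vr$, and $\mu,\nu\in\cP(\cJ)$, we write $\cH(\mu,\nu)$ for the set of probability measures on $\cJ\times\cJ$ with marginals $\mu$ and $\nu$, and
\[
\cT_\vr(\mu,\nu)=\inf_{v\in\cH(\mu,\nu)}\iint\vr(x,y)\,v(\dd x,\dd y).
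\]
The integral of a function $\vp$ against a measure $\mu$ is denoted by $\la\mu,\vp\ra$.

The proof in \cite{FP} follows the coupling method surveyed in \cite{FPsurvey}, and it was later adapted in \cite{DPQSZ} to infinitely many age variables. It requires a solution of an evolution equation on $\cJ\times\cJ$. This solution is obtained by regularizing the coefficients and passing to the limit, with a tightness estimate based on the de la Vall\'ee Poussin theorem. A second regularization allows the cost to be used as a test function. We know of no other earlier proof.

Our observation is that the two individuals need not be followed beyond the first jump of either one. The mass which has not jumped is carried by a non-expanding flow. A definite fraction of the rest is common to the two solutions and costs nothing. What remains can be coupled arbitrarily, since the cost is at most $a$. These three bounds add up exactly to the initial cost. Thus only the original equation has to be solved, and a geometric series does this. We use no approximation of the coefficients, no tightness estimate and no smoothing of the cost. The only tools are the theorems of Peano and Fubini.

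The ingredients have earlier sources. The cost and the assumption on $d$ are those of \cite{FP}. So is the idea of matching jumps at the smaller of the two rates, which is classical and appears for instance in \cite{CMP}. The series belongs to renewal theory \cite{Feller}. Removing a common part from two measures is Doeblin's argument. Gabriel \cite{G} combined it with the first-jump formula to prove convergence in total variation when $g\equiv1$, $b=\delta_0$ and $d$ is bounded, see also \cite{BCG}.

Section~\ref{sec:ren} contains the whole proof for the renewal equation. Section~\ref{sec:other} is a complement, which treats the five other linear equations of \cite{FP} together. We do not revisit the quadratic model of \cite[Section~7]{FP}, which involves a different cost and rests on convexity.

\section{The renewal equation}\label{sec:ren}

We consider, on $\cJ=[0,\infty)$ and with no incoming flux at $x=0$, the equation
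\begin{equation}\label{eq:ren}
\p_tu_t+\p_x\big(g(x)u_t\big)+d(x)u_t=N(t)\,b,\qquad N(t)=\la u_t,d\ra .
\end{equation}
The coefficients satisfy
\begin{equation}\label{as1}
g,d\in C([0,\infty)),\quad g\text{ non-increasing},\quad g(0)\ge0,\quad d\ge0,\quad b\in\cP([0,\infty)),
\end{equation}
and, for some $a>0$,
\begin{equation}\label{as2}
a\,|d(x)-d(y)|\le|x-y|\max(d(x),d(y))\qquad\text{whenever }|x-y|\le a.
\end{equation}
These are the assumptions of \cite[Theorem~1]{FP}, with the denominator cleared in \eqref{as2}.

\begin{theorem}[Fournier and Perthame]\label{th:ren}
Assume \eqref{as1}--\eqref{as2} and let $\vr(x,y)=\min(a,|x-y|)$. With each $u_0\in\cP([0,\infty))$ one can associate a weak solution $(u_t)_{t\ge0}\subset\cP([0,\infty))$ of \eqref{eq:ren}, meaning that for all $t\ge0$ and $\vp\in C^1_c([0,\infty))$,
\begin{gather}
\int_0^t\la u_s,d\ra\,\dd s<\infty,\label{w1}\\
\la u_t,\vp\ra=\la u_0,\vp\ra+\int_0^t\big\la u_s,\;g\vp'+d\,(\la b,\vp\ra-\vp)\big\ra\,\dd s,\label{w2}
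\end{gather}
in such a way that any two of these solutions satisfy
\[
\cT_\vr(u^1_t,u^2_t)\le\cT_\vr(u^1_0,u^2_0)\qquad\text{for all }t\ge0.
\]
\end{theorem}

This is slightly more than is stated in \cite{FP}, where each solution may depend on the pair $(u_0^1,u_0^2)$. Here it is given by formula \eqref{eq:sol}, which is linear in its own initial datum. Steps 1 and 2 below check this formula and use only \eqref{as1}. The estimate is Step 3.

\begin{proof}
\emph{Step 1. Characteristics.} Extend $g$ by $g(0)$ on $(-\infty,0)$. By Peano's theorem, $\dot x_t=g(x_t)$ has a local solution starting from any $x\ge0$. It stays in $[0,x+g(0)t]$, so it is global. Since $g$ is non-increasing, two solutions satisfy $\frac{\dd}{\dd t}(x_t-y_t)^2\le0$, whence
\begin{equation}\label{eq:flow}
|x_t-y_t|\le|x-y|.
\end{equation}
In particular $x_t$ is unique and continuous in $(t,x)$.

For $\mu\in\cP([0,\infty))$, we define the survival probability, the mass which has not yet jumped, and the density of the first jump time by
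\[
S_t(x)=e^{-\int_0^td(x_s)\dd s},\qquad \mu K_t=\int S_t(x)\,\delta_{x_t}\,\mu(\dd x),\qquad p_\mu(t)=\la\mu K_t,d\ra .
\]
Let $\vp\in C^1_c([0,\infty))$ or $\vp\equiv1$, and set $L\vp=g\vp'-d\vp$. This function is either bounded or non-positive, which justifies the uses of Fubini's theorem below. Integrating the identity $\frac{\dd}{\dd t}[S_t(x)\vp(x_t)]=S_t(x)L\vp(x_t)$ gives
\begin{equation}\label{eq:K}
\la\mu K_t,\vp\ra=\la\mu,\vp\ra+\int_0^t\la\mu K_s,L\vp\ra\,\dd s.
\end{equation}
The choice $\vp\equiv1$ shows that $\int_0^\infty p_\mu(t)\dd t\le1$.

\medskip\noindent
\emph{Step 2. The solution.} With $*$ denoting convolution in time on $[0,\infty)$, we set
\begin{equation}\label{eq:sol}
u_t=u_0K_t+\int_0^tN(s)\,bK_{t-s}\,\dd s,\qquad N=p_{u_0}+p_{u_0}*p_b+p_{u_0}*p_b*p_b+\cdots .
\end{equation}
As $\int_0^\infty p_b(t)\dd t\le1$, we have $\lambda:=\int_0^\infty e^{-t}p_b(t)\dd t<1$, and so $\int_0^\infty e^{-t}N(t)\dd t\le\sum_{n\ge0}\lambda^n<\infty$. Moreover
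\[
\la u_t,d\ra=p_{u_0}(t)+(N*p_b)(t)=N(t),
\]
which proves \eqref{w1}. Applying \eqref{eq:K} to $u_0$ and to $b$, we get
\begin{align*}
\la u_t,\vp\ra&=\la u_0,\vp\ra+\int_0^t\la u_0K_r,L\vp\ra\,\dd r+\int_0^tN(s)\Big[\la b,\vp\ra+\int_s^t\la bK_{r-s},L\vp\ra\,\dd r\Big]\dd s\\
&=\la u_0,\vp\ra+\int_0^t\Big[\la u_r,L\vp\ra+\la u_r,d\ra\la b,\vp\ra\Big]\dd r .
\end{align*}
This is \eqref{w2}, and for $\vp\equiv1$ it says that $u_t$ is a probability measure.

Let $(B_t)_{t\ge0}$ be the solution \eqref{eq:sol} with initial datum $b$. Factoring $p_{u_0}$ out of the series gives the first-jump formula
\begin{equation}\label{eq:first}
u_t=u_0K_t+\int_0^tp_{u_0}(s)\,B_{t-s}\,\dd s .
\end{equation}
All we need to know about $B_t$ is that it is a probability measure which does not depend on $u_0$.

\medskip\noindent
\emph{Step 3. Non-expansion.} Fix $t\ge0$ and $v\in\cH(u^1_0,u^2_0)$. Consider the following functions of $(x,y)$:
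\[
\sigma=1-\frac{\vr(x,y)}a,\qquad D_s=\max(d(x_s),d(y_s)),\qquad q_s=e^{-\int_0^sD_r\dd r}.
\]
They satisfy $\int_0^tD_sq_s\,\dd s=1-q_t$ and
\begin{equation}\label{eq:low}
\min(S_s(x),S_s(y))\ge q_s,\qquad\min(d(x_s),d(y_s))\ge\sigma D_s .
\end{equation}
The first inequality is clear. The second is trivial if $|x-y|\ge a$. Otherwise \eqref{eq:flow} and \eqref{as2} give $|d(x_s)-d(y_s)|\le(1-\sigma)D_s$, which is the same inequality.

Define a measure $w$ on $[0,\infty)^2$ and a measure $m$ on $[0,\infty)$ by
\[
w=\iint q_t(x,y)\,\delta_{(x_t,y_t)}\,v(\dd x,\dd y),\qquad m=\int_0^t\la v,\sigma D_sq_s\ra\,B_{t-s}\,\dd s,
\]
and let $w^1,w^2$ be the marginals of $w$. By \eqref{eq:low}, we have $u^i_0K_t\ge w^i$ and $p_{u^i_0}(s)\ge\la v,\sigma D_sq_s\ra$ for $i=1,2$. Hence, by \eqref{eq:first},
\[
u^i_t=w^i+m+r^i,\qquad i=1,2,
\]
where $r^1$ and $r^2$ are non-negative measures with the same mass
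\[
\e=1-\la v,q_t\ra-\la v,\sigma(1-q_t)\ra=\frac1a\,\la v,(1-q_t)\vr\ra .
\]
We obtain an element of $\cH(u^1_t,u^2_t)$ by adding $w$, the copy of $m$ on the diagonal, and $\e^{-1}r^1\otimes r^2$ (omitted if $\e=0$). The first term costs at most $\la v,q_t\vr\ra$ by \eqref{eq:flow}, the second costs nothing, and the third costs at most $a\e$. Therefore
\[
\cT_\vr(u^1_t,u^2_t)\le\la v,q_t\vr\ra+\la v,(1-q_t)\vr\ra=\la v,\vr\ra .
\]
It remains to take the infimum over $v$.
\end{proof}

\section{Other linear structured equations}\label{sec:other}

In the other linear models of \cite{FP}, the state after a jump depends on the state before it. The computation of Step 3 then has to be repeated once per jump, and this is most easily done on test functions. Proving transport estimates through Lipschitz bounds on the dual semigroup is a standard approach, see for instance \cite{C}. A dual method is also discussed in \cite[Section~7]{FPsurvey}.

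Each model is given by a transport operator $G$, a continuous rate $d\ge0$ and a jump operator $Q$. Its weak form is
\begin{equation}\label{gw2}
\la u_t,\vp\ra=\la u_0,\vp\ra+\int_0^t\big\la u_s,\;G\vp+d\,(Q\vp-\vp)\big\ra\,\dd s,\qquad\vp\in C^1_c(\cJ),\ t\ge0.
\end{equation}
We number the models by the corresponding theorems of \cite{FP}: the system of renewal equations (2), space and age (3), two-time renewal (4), growth-fragmentation (5), and age and size (6). The table also gives a distance $\ell$ and a function $\gamma$ on $\cJ\times\cJ$, with $\Delta$ denoting the difference of a coordinate between two points.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|l|l|l|l}
&$\cJ$&$G$&$Q\vp$&$\ell$&$\gamma$\\\hline
2&$x\ge0,\ i\in\Z/I\Z$&$g_i(x)\p_x$&$\vp(0,i+1)$&$|\Delta x|+a\ind{\Delta i\ne0}$&$|\Delta x|$\\
3&$x\ge0,\ z\in\R^n$&$\p_x$&$\int\vp(0,z-\eta)k(\dd\eta)$&$|\Delta x|+|\Delta z|$&$|\Delta x|$\\
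4&$0\le x<z$&$\p_x+\p_z$&$\vp(0,x)$&$2|\Delta x|+|\Delta z|$&$|\Delta x|+|\Delta z|$\\
5&$x\ge0$&$g(x)\p_x$&$\int\vp(rx)\beta(\dd r)$&$|\Delta x|$&$(1-\bar r)\ell$\\
6&$x\ge0,\ z\ge0$&$\p_x+g(z)\p_z$&$\int\vp(0,rz)\beta(\dd r)$&$|\Delta x|+|\Delta z|$&$(1-\bar r)\ell$
\end{tabular}
\end{center}
Here $g$ and the $g_i$ are as in \eqref{as1}, $k\in\cP(\R^n)$, $\beta\in\cP([0,1])$ and $\bar r=\int r\beta(\dd r)$. In model 3, $d$ depends only on $x$, and the scaling parameter of \cite{FP} is absorbed in $k$ and in the unit of time. In model 4, $Q\vp$ is defined only for $x>0$. This is enough, because $x>0$ on every characteristic at positive times.

We assume that, for some $a>0$ and all $\xi,\zeta\in\cJ$,
\begin{equation}\label{gas}
a\,|d(\xi)-d(\zeta)|\le\gamma(\xi,\zeta)\max(d(\xi),d(\zeta))\qquad\text{whenever }\ell(\xi,\zeta)<a.
\end{equation}
In each model this follows at once from the assumption of \cite{FP}.\footnote{For model 6, the range of the infimum in that assumption is misprinted in the arXiv text. We read it as $\ell\le a$, which is how it is used in the proof there.} The integrability conditions required in \cite{FP} follow from
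\begin{equation}\label{gw1}
\int_0^t\la u_s,\omega_A\,d\ra\,\dd s<\infty\qquad\text{for all }t\ge0,\ A\ge1,
\end{equation}
where $\omega_A=1$ in models 2--4, $\omega_A=\ind{x\ge A+1}\beta([0,A/x])$ in model 5, and $\omega_A=\ind{x\ge A+1}+\ind{z\ge A+1}\beta([0,A/z])$ in model 6.

\begin{theorem}[Fournier and Perthame]\label{th:other}
In any of models 2--6, assume \eqref{gas} and let $\vr=\min(a,\ell)$. With each $u_0\in\cP(\cJ)$ one can associate $(u_t)_{t\ge0}\subset\cP(\cJ)$ satisfying \eqref{gw2} and \eqref{gw1}, in such a way that $\cT_\vr(u^1_t,u^2_t)\le\cT_\vr(u^1_0,u^2_0)$ for any two of these solutions and all $t\ge0$.
\end{theorem}

We use the Kantorovich--Rubinstein theorem \cite[Theorem~1.14]{V}: if $\vr$ is a bounded continuous distance on a Polish space, then $\cT_\vr(\mu,\nu)$ is the supremum of $\la\mu-\nu,f\ra$ over the functions $f$ that are $1$-Lipschitz for $\vr$. Up to additive constants, these functions form the set
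\[
\cF=\big\{f:\cJ\to[0,a]\;:\;|f(\xi)-f(\zeta)|\le\ell(\xi,\zeta)\text{ for all }\xi,\zeta\big\}.
\]
One reads from the table that $0\le\gamma\le\ell$ and that $|Qf(\xi)-Qf(\zeta)|\le(\ell-\gamma)(\xi,\zeta)$ for $f\in\cF$.

\begin{proof}
As in Section~\ref{sec:ren}, the characteristics $\xi_t$ of $G$ exist and satisfy $\ell(\xi_t,\zeta_t)\le\ell(\xi,\zeta)$. Define $S_t$ as before, and set $K_tf(\xi)=S_t(\xi)f(\xi_t)$ and $Rf=d\,Qf$. We introduce the non-negative kernels
\[
T^0_t=K_t,\qquad T^{j+1}_t=\int_0^tK_sRT^j_{t-s}\,\dd s=\int_0^tT^j_sRK_{t-s}\,\dd s,\qquad P_t=\sum_{j\ge0}T^j_t,
\]
where the two integrals agree by associativity of convolution. We set $u_t=u_0P_t$.

\medskip\noindent
\emph{Step 1. The set $\cF$ is invariant.} Let $f\in\cF$ and $\psi^j_t=(T^0_t+\dots+T^{j-1}_t)f$, so that $\psi^0_t=0$ and
\[
\psi^{j+1}_t(\xi)=S_t(\xi)f(\xi_t)+\int_0^td(\xi_s)S_s(\xi)\,Q\psi^j_{t-s}(\xi_s)\,\dd s.
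\]
Suppose that $\psi^j_t\in\cF$ for all $t$. The right side is an average of numbers in $[0,a]$, so it lies in $[0,a]$. It remains to compare its values at two points with $\ell(\xi,\zeta)<a$.

Let $\ell_s,\gamma_s$ be the values of $\ell,\gamma$ at $(\xi_s,\zeta_s)$. Let $D_s$ and $E_s$ be the maximum and the minimum of $d(\xi_s)$ and $d(\zeta_s)$, and $q_s=\exp(-\int_0^sD_r\dd r)$. In both averages, the weights are at least $q_t$ and $E_sq_s\dd s$. Comparing the values on this common part, and bounding the difference by $a$ on the remaining weight, we find
\[
|\psi^{j+1}_t(\xi)-\psi^{j+1}_t(\zeta)|\le a-q_t(a-\ell_t)-\int_0^tE_sq_s\,(a-\ell_s+\gamma_s)\,\dd s .
\]
By \eqref{gas}, $aE_s\ge(a-\gamma_s)D_s$. Hence
\[
E_s(a-\ell_s+\gamma_s)\ge(a-\gamma_s)D_s-(\ell_s-\gamma_s)D_s=(a-\ell_s)D_s .
\]
Since $\ell_s\le\ell_0$ and $q_t+\int_0^tD_sq_s\dd s=1$, the difference is at most $a-(a-\ell_0)=\ell(\xi,\zeta)$. By induction $\psi^j_t\in\cF$ for all $j$, and in the limit $P_tf\in\cF$. The choice $f\equiv a$ shows that $u_t$ has mass at most $1$.

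\medskip\noindent
\emph{Step 2. The weak formulation.} Fix $t$, and let $\vp$ be of class $C^1$ with $\vp$ and $G\vp$ bounded. Put $\mu^j_s=u_0T^j_s$ and $e_j=\int_0^t\la\mu^j_s,d\ra\dd s$. Since $\int_0^\infty K_sd\,\dd s\le1$, the second expression of $T^{j+1}$ gives $e_{j+1}\le e_j\le1$. Together with \eqref{eq:K}, where now $L\vp=G\vp-d\vp$, it also gives
\[
\la\mu^{j+1}_t,\vp\ra=\int_0^t\la\mu^j_s,R\vp\ra\,\dd s+\int_0^t\la\mu^{j+1}_s,G\vp-d\vp\ra\,\dd s .
\]
Adding these identities to \eqref{eq:K} for $\mu^0_t=u_0K_t$, and writing $U^j=\mu^0+\dots+\mu^j$, we obtain
\begin{equation}\label{eq:sum}
\la U^j_t,\vp\ra+\int_0^t\la\mu^j_s,R\vp\ra\,\dd s=\la u_0,\vp\ra+\int_0^t\big\la U^j_s,\;G\vp+d\,(Q\vp-\vp)\big\ra\,\dd s .
\end{equation}
The second term on the left is bounded by $\|\vp\|_\infty e_j$, and we claim that $e_j\to0$.

Let $h=x$ in models 2, 3, 5 and $h=x+z$ in models 4, 6. This function does not increase at jumps, and $Gh$ is bounded above. Moreover $d$ is bounded on each set $\{h\le C\}$. Except in model 4, this follows from continuity. In model 4, where $\cJ$ is not closed, \eqref{gas} gives $d(\xi)\le2d(\zeta)$ when $\ell(\xi,\zeta)\le a/2$, and finitely many such balls cover $\{h\le C\}$. So if $u_0$ is a Dirac mass, the measures $u_s$, $s\le t$, are carried by a set on which $d\le M$ for some $M$, and $\sum_je_j\le Mt$. Since $e_j\le1$ is linear in $u_0$, the claim follows for every $u_0$ by dominated convergence.

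We now let $j\to\infty$ in \eqref{eq:sum}. The choice $\vp\equiv1$ gives $u_t\in\cP(\cJ)$. Whenever $d\,(Q\vp-\vp)$ is bounded below, monotone convergence shows that it is integrable for $u_s\,\dd s$ on $\cJ\times[0,t]$ and that the identity in \eqref{gw2} holds. This applies to non-negative $\vp\in C^1_c(\cJ)$, and taking differences proves \eqref{gw2}.

To get \eqref{gw1}, let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,A]$ and to $0$ on $[A+1,\infty)$. Take $\vp=\chi(x)$ in models 2, 3, 5 and $\vp=\chi(x)+\chi(z)$ in models 4, 6. Then $Q\vp-\vp\ge0$, so $d\,(Q\vp-\vp)$ is integrable. In models 5 and 6 we have $Q\vp-\vp\ge\omega_A$. In models 2--4 we have $Q\vp-\vp=1$ outside the set $\{h\le2A+2\}$, on which $d$ is bounded. This proves \eqref{gw1}.

Finally, by Step 1,
\[
\cT_\vr(u^1_t,u^2_t)=\sup_{f\in\cF}\la u^1_0-u^2_0,P_tf\ra\le\cT_\vr(u^1_0,u^2_0).\qedhere
\]
\end{proof}

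\end{document}
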